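\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tor}{\mathrm{tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Kummer-faithfulness over $p$-adic fields\\ and complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ozeki characterized the Kummer-faithful Galois extensions of a $p$-adic field
by finiteness of torsion points, and gave criteria for a Lubin--Tate extension
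to be Kummer-faithful. We give short proofs of both results.
The Lubin--Tate criteria are deduced from the main theorem of complex
multiplication and Tate's theorems on $p$-divisible groups, without crystalline
theory, the Honda--Tate classification or CM lifting.
The argument also shows that Ozeki's necessary condition for the failure of
Kummer-faithfulness is sufficient, which answers a question of his.
\end{abstract}

\tableofcontents

\section{Introduction}

Many reconstruction arguments in anabelian geometry require the Kummer maps of
semi-abelian varieties to be injective. Mochizuki \cite{Moc15} made this
requirement into a definition. A field $K$ of characteristic zero is
{\it Kummer-faithful} if $\bigcap_{n>0}nX(L)=0$ whenever $L/K$ is finite and
$X$ is a semi-abelian variety over $L$.
Hoshi \cite{Hos17} proved a form of the Grothendieck conjecture for affine
hyperbolic curves over such fields, so one would like to be able to recognize
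them. This problem is studied, for instance, in \cite{OzTg22}, \cite{Oze25}
and \cite{Yam26}. Over a $p$-adic field it is close to the problem of
finiteness of torsion in infinite extensions, which goes back to Imai
\cite{Ima75}.

The purpose of this paper is to give simpler proofs of the two main theorems of
Ozeki's paper \cite{Oze25}. The first concerns Lubin--Tate extensions, and we
obtain it in a stronger form. As usual, a {\it Weil $q$-integer} is an algebraic
integer all of whose complex conjugates have absolute value $\sqrt q$.
We write $W(q)$ for the set of these numbers, and $\Gamma_k$ for the set of
$\Q_p$-embeddings of a $p$-adic field $k$ into $\Qpbar$.

\begin{theorem}
\label{LT}
Let $\pi$ be a uniformizer of a $p$-adic field $k$ whose residue field has $q$
elements. The associated Lubin--Tate extension $k_\pi$ fails to be
Kummer-faithful if and only if at least one of the following holds.
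\begin{itemize}
\item[{\rm (a)}] $q^{-1}\Nr_{k/\Q_p}(\pi)$ is a root of unity.
\item[{\rm (b)}] $\prod_{\sigma\in S}\sigma(\pi)\in W(q)$ for some subset
$S\subset\Gamma_k$.
\end{itemize}
\end{theorem}

In \cite[Theorems 1.1 and 4.2]{Oze25}, the ``only if'' part is proved for
$k/\Q_p$ Galois. The ``if'' part is proved there in case (a), in case (b) with
$S=\Gamma_k$, and in case (b) under further hypotheses on $k$ and $\pi$.
The equivalence for Galois $k/\Q_p$ is the Question in Section 4.1 of that
paper. Condition (a) is written there with $\mu_{p-1}$, which for $p=2$ has to
be read as $\{\pm1\}$; see Remark \ref{two}.

To state the second theorem, call $K$ {\it AV-tor-finite} (resp.\
{\it semi-AV-tor-finite}) if $X(L)_{\tor}$ is finite whenever $L/K$ is finite
and $X$ is an abelian (resp.\ semi-abelian) variety over $L$.

\begin{theorem}[{\cite[Theorems 1.3 and 3.9]{Oze25}}]
\label{torsion}
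Let $k$ be a Kummer-faithful algebraic extension of $\Q_p$, and let $K/k$ be a
Galois extension.
\begin{itemize}
\item[{\rm (1)}] $K$ is Kummer-faithful if and only if, for every finite
extension $L/K$, the group $\mu_{\ell^\infty}(L)$ is finite for all primes
$\ell$ and $A(L)[p^\infty]$ is finite for all abelian varieties $A/L$ with good
reduction.
\item[{\rm (2)}] If $k$ is also AV-tor-finite, the following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $K$ is Kummer-faithful and its residue field is finite.
\item[{\rm (b)}] $K$ is AV-tor-finite.
\item[{\rm (c)}] $K$ is semi-AV-tor-finite.
\end{itemize}
\end{itemize}
\end{theorem}

Every $p$-adic field $k$ satisfies the hypotheses of both parts, by
\cite{Mat55} and \cite[Remark 1.5.4]{Moc15}.

The main simplification is in Theorem \ref{LT}. The proofs in \cite{Oze25},
which build on \cite{Oze20} and \cite{Oze23}, use the crystalline comparison
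theorem and Conrad's description of crystalline characters in both directions.
For the ``if'' part they also produce an abelian variety over a finite field by
Honda--Tate theory and lift it to a CM abelian variety, in the last case by a
theorem of \cite{CCO14}. They must then identify the characters in the Tate
module of the lift.

We choose the CM type first, so there is nothing to lift or to identify.
For each $S$, the main theorem of complex multiplication shows that the product
over $S$ of the conjugates of the Lubin--Tate character occurs in a CM abelian
variety, up to an explicit unramified twist (Proposition \ref{key}).
Both directions follow from this. Under (b), the CM type can be chosen so that
the twist has finite order. Conversely, an abelian variety containing the
untwisted character can be compared with the CM one by Tate's theorem on
homomorphisms of $p$-divisible groups.
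Adapting a CM type to the valuations of a Weil number is Honda's idea
(\cite{Hon68}, \cite{Tat69}); here we also prescribe the type itself at one
place. For $p$-divisible groups of prescribed CM type, compare
\cite[Section 3.7]{CCO14}. The case of an ordinary CM elliptic curve is an
example of Taguchi, recorded in \cite[Remark 2.10]{Oze20}.

In Theorem \ref{torsion}, all torsion of order prime to $p$ is handled by one
elementary lemma on tame extensions. This replaces the four-step proof of (2)
in \cite{Oze25}. The lemma is a variant of \cite[Lemma 3.6]{Oze25}, and the
tameness of prime-to-$p$ torsion is also exploited by Ozeki and Yoshida
\cite{OzYo26}. Two short steps are not new, and we include their proofs:
Proposition \ref{div}, due to Ozeki and Taguchi, and the use of rigid
uniformization for the $p$-part of (1), due to Ozeki \cite{Oze23}.

\vspace{5mm}
\noindent
{\bf Notation.}
We fix $\overline{\Q}\subset\Qpbar$ and the valuation $v$ of $\Qpbar$ with
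$v(p)=1$. By a {\it $p$-adic field} we mean a subfield of $\Qpbar$ finite over
$\Q_p$. For an algebraic extension $K$ of $\Q_p$, we write $G_K$, $\cO_K$ and
$\F_K$ for its absolute Galois group, valuation ring and residue field.
If $K$ is a $p$-adic field, $v_K$ is its normalized valuation and $q_K=|\F_K|$.
Tate modules are denoted by $T_\ell$, and $V_\ell=T_\ell\otimes\Q$.
Reciprocity maps send uniformizers to arithmetic Frobenius elements.

\section{Divisible points and torsion points}

In this section and the next, $k$ and $K$ are as in Theorem \ref{torsion}.
All the conditions in that theorem are preserved when $(k,K)$ is replaced by
$(k',k'K)$ with $k'/k$ finite. We call this {\it enlarging $k$}.
To show that a group $X(L)$, with $L/K$ finite, has finite ($\ell$-power)
torsion or no non-zero divisible element, we may therefore assume that $L=K$
and that $X$ is defined over $k$.

Since each $X(L)[\ell^n]$ is finite, the group $X(L)[\ell^\infty]$ is infinite
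exactly when $V_\ell(X)^{G_L}\ne0$.

\begin{proposition}[{\cite[Proposition 2.4]{OzTg22}}]
\label{div}
$K$ is Kummer-faithful if and only if $X(L)[\ell^\infty]$ is finite for all
finite extensions $L/K$, semi-abelian varieties $X/L$ and primes $\ell$.
\end{proposition}

\begin{proof}
The components of an element of $T_\ell(X)^{G_L}$ are divisible in $X(L)$.
This gives the ``only if'' part.
Conversely, let $x\in X(L)$ be divisible. Enlarging $k$, assume $L=K$ and
$x\in X(k)$. Let $\ell^a$ kill $X(K)[\ell^\infty]$, and write $x=\ell^{a+n}y$
with $y\in X(K)$. As $K/k$ is Galois, $\gamma y-y\in X(K)[\ell^\infty]$ for
every $\gamma\in G_k$. Hence $\ell^ay\in X(k)$ and $x\in\ell^nX(k)$.
This holds for all $\ell$ and $n$, so $x$ is divisible in $X(k)$, and $x=0$.
\end{proof}

\section{Kummer-faithfulness of Galois extensions}

\subsection{Tame extensions}

\begin{lemma}
\label{tame}
A tamely ramified Galois extension $N/k$ is finite in each of the following
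cases.
\begin{itemize}
\item[{\rm (i)}] $\F_N$ is finite.
\item[{\rm (ii)}] $N/k$ is pro-$\ell$ for a prime $\ell\ne p$, the field $k$
contains $\mu_\ell$, and $\mu_{\ell^\infty}(N)$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
By tameness, the inertia group of every finite Galois subextension embeds into
$\F_N^\times$ (see \cite[Chapter II, \S 9]{Neu99}). Its order is thus at most
$|\F_N^\times|$ in case (i), and at most
$|\mu_{\ell^\infty}(\F_N)|=|\mu_{\ell^\infty}(N)|$ in case (ii).
So the inertia group of $N/k$ is finite.
It remains to see that $\F_N/\F_k$ is finite in case (ii).
The absolute Galois group of $\F_k$ is procyclic, so an infinite pro-$\ell$
extension of $\F_k$ is the maximal one. It then contains $\mu_{\ell^\infty}$,
which $\F_N$ does not.
\end{proof}

\subsection{The torsion criterion}

We use two standard facts. If $A$ is an abelian variety over $k$, it is defined
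over a $p$-adic subfield, and after enlarging $k$ the following hold.
\begin{itemize}
\item[(A1)] Inertia acts unipotently on $V_\ell(A)$ for all $\ell\ne p$
\cite[3.5 and 3.6]{Gro72}. In particular, the torsion points of order prime to
$p$ generate a tamely ramified extension of $k$.
\item[(A2)] There are an extension $Y$ of an abelian variety with good reduction
by a split torus, and an exact sequence of $G_k$-modules
$0\to\Z^m\to Y(\Qpbar)\to A(\Qpbar)\to0$
(\cite{Ray71}, \cite[Theorem 1.2]{BoXa96}). It gives an exact sequence
$0\to V_p(Y)\to V_p(A)\to\Q_p^m\to0$, with trivial action on $\Q_p^m$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{torsion}]
(1) The conditions are necessary by Proposition \ref{div}. Assume that they
hold. By the same proposition, it is enough to show that $X(K)[\ell^\infty]$ is
finite for a semi-abelian variety $X/k$ and a prime $\ell$.

Let $\ell\ne p$. Enlarge $k$ so that $X[\ell]$ and $\mu_\ell$ are rational over
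it. Then $N=k(X(K)[\ell^\infty])$ is a pro-$\ell$ Galois extension of $k$
inside $K$, and it is finite by Lemma \ref{tame} (ii). Hence $N$ is
Kummer-faithful, and $X(K)[\ell^\infty]=X(N)[\ell^\infty]$ is finite.

Let $\ell=p$. The vanishing of $V_p(\cdot)^{G_K}$ is stable under extensions,
and it holds by assumption for split tori and for abelian varieties with good
reduction. So we may suppose that $X=A$ is an abelian variety, and then
$V_p(Y)^{G_K}=0$ in (A2). The $G_k$-module $V_p(A)^{G_K}$ therefore embeds into
$\Q_p^m$. It follows that $V_p(A)^{G_K}=V_p(A)^{G_k}$, which is zero because
$k$ is Kummer-faithful.

(2) Assume (a), and let $A/k$ be an abelian variety satisfying (A1).
The points of $A(K)$ of finite order prime to $p$ generate a tame Galois
extension of $k$, which is finite by Lemma \ref{tame} (i). As $k$ is
AV-tor-finite, there are only finitely many such points. The group
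$A(K)[p^\infty]$ is finite by Proposition \ref{div}. This proves (b).

Assume (b). The roots of unity of a finite extension $L/K$ embed into
$L^\times/p^{\Z}$, hence into the group of $L$-points of a Tate curve.
So they are finite in number. A semi-abelian variety is an extension of an
abelian variety by a torus, which splits over a finite extension, and (c)
follows.

Finally, (c) implies (a) by Proposition \ref{div} and the Teichm\"uller
embedding $\F_K^\times\hookrightarrow(K^\times)_{\tor}$.
\end{proof}

\section{The case of Lubin--Tate extensions}

From now on $k$, $\pi$ and $q$ are as in Theorem \ref{LT}. The letter $K$
denotes a finite extension of $k$, and $f$ is its residue degree over $k$, so
that $q_K=q^f$. We view characters of $G_K$ as characters of $K^\times$ by
local class field theory. For a $p$-adic unit $u$, let $\lambda_u$ be the
unramified character $x\mapsto u^{v_K(x)}$.

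The field $k_\pi$ is totally ramified over $k$. It is cut out by the
Lubin--Tate character $\chi_\pi$ of $G_k$, given by
$\chi_\pi(x)=\pi^{v_k(x)}x^{-1}$ \cite{LuTa65}. For $S\subset\Gamma_k$, put
\[
\pi_S=\prod_{\sigma\in S}\sigma(\pi),\qquad
\chi_S=\prod_{\sigma\in S}\sigma\circ\chi_\pi .
\]
The restriction of $\chi_S$ to $G_K$ is then
\begin{equation}
\label{chiS}
\chi_S(x)=\pi_S^{f v_K(x)}\prod_{\sigma\in S}\sigma(\Nr_{K/k}x)^{-1}
\qquad(x\in K^\times).
\end{equation}
We first dispose of roots of unity, as in \cite[Proposition 4.1]{Oze25}.

\begin{proposition}
\label{mu}
Some finite extension of $k_\pi$ contains $\mu_{p^\infty}$ if and only if
$q^{-1}\Nr_{k/\Q_p}(\pi)$ is a root of unity.
\end{proposition}

\begin{proof}
The cyclotomic character of $G_k$ is $x\mapsto q^{v_k(x)}\Nr_{k/\Q_p}(x)^{-1}$.
This is $\chi_{\Gamma_k}\lambda_u$ with $u=q/\Nr_{k/\Q_p}(\pi)$.
Hence its image on $G_{k_\pi}$ is the closure of $u^{\Z}$, which is finite
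exactly when $u$ is a root of unity.
\end{proof}

A finite extension of $k_\pi$ has finite residue field, so it has only finitely
many roots of unity of order prime to $p$. In view of Theorem \ref{torsion} (1)
and Proposition \ref{mu}, Theorem \ref{LT} is reduced to the following.

\begin{theorem}
\label{good}
The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] $\pi_S\in W(q)$ for some $S\subset\Gamma_k$.
\item[{\rm (ii)}] $V_p(A)^{G_L}\ne0$ for some finite extension $L/k_\pi$ and
some abelian variety $A/L$ with good reduction.
\end{itemize}
\end{theorem}

\subsection{Lubin--Tate characters in CM abelian varieties}

Let $M\subset\overline{\Q}$ be a CM field which is Galois over $\Q$.
We write $G=\Gal(M/\Q)$, and $c$ for complex conjugation, a central element of
$G$. Let $E$ be the closure of $M$ in $\Qpbar$, and let
$D=\Gal(E/\Q_p)\subset G$. A {\it CM type} is a subset $\Phi\subset G$ with
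$G=\Phi\sqcup c\Phi$.

We recall the main theorem of complex multiplication. See \cite{ShTa61} for the
existence of $B$ (it has type $\Phi^{-1}$ and need not be simple), and
\cite[Theorem 6 and \S 7]{SeTa68} for the other assertions.

\begin{theorem}[Shimura--Taniyama, Serre--Tate]
\label{CM}
For each CM type $\Phi$ there are a number field $F\supset M$, an abelian
variety $B/F$ with everywhere good reduction and an action of $\cO_M$, and a
homomorphism $\varepsilon$ from the ideles of $F$ to $M^\times$, with the
following properties.
\begin{itemize}
\item[{\rm (1)}] $V_p(B)$ is free of rank one over $M\otimes\Q_p$. An idele $s$
with $p$-component $s_p\in(F\otimes\Q_p)^\times$ acts on it, through the
reciprocity map, as
\[
\varepsilon(s)\prod_{\varphi\in\Phi}\varphi(\Nr_{F/M}s_p)^{-1}.
\]
\item[{\rm (2)}] For a finite place $w$ of $F$ and $x\in F_w^\times$, we have
$\varepsilon(x)=\beta^{\mathrm{ord}_w(x)}$, where $\beta\in\cO_M$ induces the
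Frobenius endomorphism of the reduction of $B$ at $w$.
\end{itemize}
\end{theorem}

\begin{lemma}
\label{field}
One can choose $M$ so that $k\subset E$ and $c\notin D$. One can also require
$M$ to contain a given $\alpha\in W(q)$.
\end{lemma}

\begin{proof}
By weak approximation, there is a monic polynomial over $\Q$ which has only
real roots and is $p$-adically as close as we wish to the minimal polynomial of
a generator of $k/\Q_p$. Let $M$ be generated by its roots, by $\sqrt{1-8p}$
and by the conjugates of $\alpha$, if $\alpha$ is given.
Under every embedding of $M$ into $\mathbb{C}$, complex conjugation fixes those
roots, negates $\sqrt{1-8p}$ and sends each conjugate $\alpha'$ to $q/\alpha'$.
So $M$ is a Galois CM field. Krasner's lemma gives $k\subset E$, and
$c\notin D$ because $\sqrt{1-8p}\in\Q_p$.
\end{proof}

Take $M$ as in the lemma. Since $c\notin D$, the cosets in $G/D$ fall into
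pairs $\{C,cC\}$ with $C\ne cC$. Thus {\it a CM type may be prescribed
arbitrarily on one coset of each pair}. In particular, for any
$S\subset\Gamma_k$ there is a CM type $\Phi$ with
\begin{equation}
\label{type}
\Phi\cap D=\{\tau\in D\mid \tau|_k\in S\}.
\end{equation}
For a character $\psi\colon G_K\to E^\times$, we write $E(\psi)$ for $E$ with
$G_K$ acting through $\psi$.

\begin{proposition}
\label{key}
Let $\Phi$ satisfy \eqref{type}, and let $B/F$ be as in Theorem \ref{CM}.
Let $K$ be a $p$-adic field containing $F$, and let $\beta\in\cO_M$ be the
Frobenius endomorphism of the reduction of $B$ over $\F_K$.
\begin{itemize}
\item[{\rm (1)}] $v(g\beta)/v(q_K)=|\Phi\cap g^{-1}D|/|D|$ for every $g\in G$.
\item[{\rm (2)}] Let $H$ be the direct factor of the $p$-divisible group
$B[p^\infty]$ over $\cO_K$ that belongs to the factor $\cO_E$ of
$\cO_M\otimes\Z_p$. Then $u=\beta/\pi_S^f$ lies in $\cO_E^\times$, and
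\[
V_p(H)\simeq E(\chi_S\lambda_u).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Each $g\in G$ extends to a $\Q_p$-algebra map $g\colon M\otimes\Q_p\to E$.
Composing it with the action on $V_p(B)$ gives a character
$\psi_g\colon G_K\to\cO_E^\times$, and $V_p(H)\simeq E(\psi_1)$. We claim that
\begin{equation}
\label{psi}
\psi_g(x)=g(\beta)^{v_K(x)}\prod_{\tau\in g\Phi\cap D}\tau(\Nr_{K/E}x)^{-1}
\qquad(x\in K^\times).
\end{equation}
This formula persists under finite extensions of $K$, so we may take $K$ to be
the closure of $F$ and regard $x$ as an idele of $F$. Its norm in
$M\otimes\Q_p$ is $\Nr_{K/E}x$ in the factor $E$ and $1$ in the other factors.
An element $\tau\in G$ sends this norm to $\tau(\Nr_{K/E}x)$ if $\tau\in D$,
and to $1$ otherwise. Hence \eqref{psi} is the result of applying $g$ to the
formula of Theorem \ref{CM}.

If $x$ is a uniformizer, then $v(\Nr_{K/E}x)=v(q_K)/|D|$. Since $\psi_g(x)$ is
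a unit, \eqref{psi} gives (1), which is the Shimura--Taniyama formula.
For $g=1$, condition \eqref{type} shows that the products in \eqref{psi} and
\eqref{chiS} are equal. Thus $\psi_1(x)/\chi_S(x)=u^{v_K(x)}$, which gives (2).
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{good}, {\rm (i)} $\Rightarrow$ {\rm (ii)}]
Put $\alpha=\pi_S$ and choose $M\ni\alpha$ by Lemma \ref{field}.
For a coset $C=g^{-1}D$, put
\[
n_C=|D|\,\frac{v(g\alpha)}{v(q)}=\frac{v(\Nr_{E/\Q_p}(g\alpha))}{v(q)}.
\]
This is a non-negative integer, because $g\alpha\in\cO_E$ and $E\supset k$.
The relation $\alpha\cdot c\alpha=q$ gives $n_C+n_{cC}=|D|$.
Moreover $n_D=|S|\,[E:k]$, which is the cardinality of the right-hand side of
\eqref{type}. We can therefore choose a CM type $\Phi$ satisfying \eqref{type}
and $|\Phi\cap C|=n_C$ for all $C$.

Apply Proposition \ref{key} to $\Phi$. By part (1), $v(g\beta)=v(g\alpha^f)$
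for all $g\in G$, so $u=\beta/\alpha^f\in M$ is a unit at every place above
$p$. Both $\beta$ and $\alpha^f$ are Weil $q_K$-integers, and in particular
divide $q_K$. Hence $u$ has absolute value $1$ at all the other places too, and
it is a root of unity by Kronecker's theorem.
By part (2), $G_{Kk_\pi}$ acts on $V_p(H)\subset V_p(B)$ through $\lambda_u$,
which has finite order. So $V_p(B)^{G_L}\ne0$ for a finite extension $L$ of
$Kk_\pi$.
\end{proof}

For the converse we recall two facts on $p$-divisible groups.
The first combines the Hodge--Tate decomposition, with weights $0$ and $1$
\cite[\S 4]{Tat67}, with Tate's description of Hodge--Tate characters
\cite[Chapter III, A.5, Theorem 2]{Ser98}.
The second is \cite[Theorem 4]{Tat67}, together with the rigidity of
homomorphisms \cite[Lemma 1.1.3]{Kat81}.

\begin{theorem}[Tate]
\label{Tate}
\leavevmode
\begin{itemize}
\item[{\rm (1)}] Let $A/K$ be an abelian variety with good reduction, and let
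$\psi$ be the character of a $G_K$-stable line in $V_p(A)\otimes_{\Q_p}\Qpbar$.
After a finite extension of $K$, there is a subset $S'\subset\Gamma_K$ such
that $\psi(x)=\prod_{\tau\in S'}\tau(x)^{-1}$ for all $x\in K^\times$ near $1$.
\item[{\rm (2)}] Let $H$ and $H'$ be $p$-divisible groups over a complete
discrete valuation ring of characteristic $(0,p)$. Every Galois-equivariant
homomorphism $T_p(H)\to T_p(H')$ comes from a unique homomorphism $H\to H'$.
If the latter is non-zero, so is its special fibre.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{good}, {\rm (ii)} $\Rightarrow$ {\rm (i)}]
Choose $K$ so that $L=Kk_\pi$ and $A$ is defined, with good reduction, over
$K$. The abelian group $\Gal(L/K)$ has an eigenvector in
$V_p(A)^{G_L}\otimes_{\Q_p}\Qpbar$. Let $\psi$ be its character.
We are free to replace $K$ by a finite extension, and $L$ accordingly.

{\bf Step 1.} We show that $\psi=\chi_S$ for some $S$, after extending $K$.
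(For $k/\Q_p$ Galois, compare \cite[Lemma 2.5]{Oze20}.)
Take $S'$ as in Theorem \ref{Tate} (1). Since $\psi$ factors through
$\Gal(Kk_\pi/K)$, it is trivial on the kernel of $\Nr_{K/k}$.
Evaluating at $\exp z$ for small $z\in K$, we see that the $\Q_p$-linear map
$\sum_{\tau\in S'}\tau$ vanishes on the kernel of $\Tr_{K/k}$.
As $\Gamma_k$ is a basis of $\mathrm{Hom}_{\Q_p}(k,\Qpbar)$, there are
$r_\sigma\in\Qpbar$ with
\[
\sum_{\tau\in S'}\tau
=\sum_{\sigma\in\Gamma_k}r_\sigma\,\sigma\circ\Tr_{K/k}
=\sum_{\tau\in\Gamma_K}r_{\tau|_k}\,\tau .
\]
By linear independence of the $\tau$, we have
$S'=\{\tau\mid\tau|_k\in S\}$ for some $S\subset\Gamma_k$.
By \eqref{chiS}, $\psi$ and $\chi_S$ agree on an open subgroup of
$\cO_K^\times$. Its image in $\Gal(L/K)$ is open because $\F_L$ is finite.
So $\psi=\chi_S$ after a finite extension of $K$.

{\bf Step 2.} We show that $\pi_S\in W(q)$.
Take $M$ as in Lemma \ref{field} and any CM type satisfying \eqref{type}.
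Extend $K$ so that Proposition \ref{key} applies, and let $H$, $\beta$ and $u$
be as there. Over $\Qpbar$, the character $\chi_S$ is a quotient of $E(\chi_S)$
and a subrepresentation of $V_p(A)$. Hence there is a non-zero
$\Q_p[G_K]$-linear map $E(\chi_S)\to V_p(A)$.
Identify $E$ with $V_p(H)$ by Proposition \ref{key} (2) and multiply by a power
of $p$. We obtain a non-zero map $h\colon T_p(H)\to T_p(A)$ with
\begin{equation}
\label{twist}
\gamma\circ h\circ\gamma^{-1}=h\circ\lambda_u(\gamma)^{-1}
\qquad(\gamma\in G_K).
\end{equation}

In particular, $h$ commutes with inertia. By Theorem \ref{Tate} (2), it comes
from a homomorphism $H\to A[p^\infty]$ over the integers of the completed
maximal unramified extension of $K$, whose special fibre $\bar h$ is non-zero.
Taking for $\gamma$ a Frobenius element in \eqref{twist} gives
$\bar h^{(q_K)}=\bar h\circ u^{-1}$. Let $\Fr_A$ and $\Fr_H=\beta$ be the
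$q_K$-Frobenius endomorphisms of the special fibres. Then
\[
\Fr_A\circ\bar h=\bar h^{(q_K)}\circ\Fr_H
=\bar h\circ u^{-1}\beta=\bar h\circ\pi_S^f .
\]
If $P\in\Z[T]$ is the characteristic polynomial of $\Fr_A$, it follows that
$\bar h\circ P(\pi_S^f)=0$. Non-zero elements of $\cO_E$ act on $H$ as
isogenies, so $P(\pi_S^f)=0$. By Weil's theorem $\pi_S^f\in W(q^f)$, that is,
$\pi_S\in W(q)$.
\end{proof}

This completes the proof of Theorem \ref{LT}.

\begin{remark}
\label{two}
For odd $p$, the roots of unity of $\Q_p$ form the group $\mu_{p-1}$, so
condition (a) of Theorem \ref{LT} is the one stated in \cite{Oze25}.
For $p=2$ the value $-1$ must be allowed. Indeed, take $k=\Q_2$ and $\pi=-2$.
Then $k_\pi$ is not Kummer-faithful by Proposition \ref{mu}, although
$q^{-1}\pi\ne1$ and neither $1$ nor $-2$ lies in $W(2)$.
\end{remark}

\end{document}
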